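\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Sig}{\boldsymbol\Sigma^0}
\newcommand{\Pii}{\boldsymbol\Pi^0}

\begin{document}
\begin{center}
{\LARGE\bfseries All Patterns of Baire Classes of Separately Continuous Functions on Squares and Mixed Products\par}
\vspace{0.6em}
{\itshape A Negative Answer to Mykhaylyuk's Problem~42 in ZFC\par}
\end{center}
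\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.}
Mykhaylyuk asked whether separately continuous functions on $X\times Y$
must be of the first Baire class when this is so on $X^2$ and on $Y^2$.
Osipov gave a counterexample assuming $\mathfrak b>\omega_1$.
We prove in ZFC that his spaces form a counterexample.
We then show that the Baire classes of separately continuous functions
on the products $X_i\times X_j$ are subject to no relation except symmetry,
even for first countable, hereditarily Lindel\"of, hereditarily separable
spaces. For first countable separable Lindel\"of spaces, the function on
the mixed product can be non-Borel. For $\sigma$-compact spaces the answer
is affirmative.
\end{quote}
\noindent{\small\textbf{Keywords.} Separate continuity; Baire class; weak
topology; Bernstein set; Sorgenfrey line.\par}
\noindent{\small\textbf{2020 Mathematics Subject Classification.}
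54C08, 54C30, 54H05, 54D20.\par}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The subject of this paper is the following question from the Lviv
Scottish Book, which we take from~\cite{Os}. All spaces are Tychonoff.
\begin{tcolorbox}
\textbf{Question (Mykhaylyuk, Problem 42).}
Suppose that all separately continuous real functions on $X^2$ and on $Y^2$
are of the first Baire class. Is the same true on $X\times Y$?
\end{tcolorbox}
Let $B_0(Z)$ be the set of continuous real functions on $Z$.
For $1\le\xi<\omega_1$, let $B_\xi(Z)$ consist of the pointwise limits of
sequences from $\bigcup_{\eta<\xi}B_\eta(Z)$. The members of
$B_{\omega_1}(Z)=\bigcup_{\xi<\omega_1}B_\xi(Z)$ are the Baire functions.
Writing $\SC$ for the separately continuous real functions, put
\[
 \bc(X,Y)=\min\{\xi\in[1,\omega_1]:\SC(X\times Y)\subseteq B_\xi(X\times Y)\},
\]
with $\min\varnothing=\infty$. The question is whether
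$\bc(X,X)=\bc(Y,Y)=1$ implies $\bc(X,Y)=1$.

Osipov~\cite[Theorem~5.3]{Os} showed, assuming $\mathfrak b>\omega_1$, that
it does not. His spaces are
\[
 K=[-1,1]^{\omega_1},\qquad
 E=\bigl(c_{00}(\omega_1),\sigma(c_{00}(\omega_1),\ell_\infty(\omega_1))\bigr).
\]
Theorem~\ref{cube} removes this assumption. The space $E$ is neither
separable nor Lindel\"of nor first countable, so one may still hope for
a positive answer for smaller spaces, or for some bound on $\bc(X,Y)$.
Our main result, Theorem~\ref{main}, excludes both: \emph{every} symmetric
matrix of size at most $\cc$ with entries in $[1,\omega_1]\cup\{\infty\}$
equals $(\bc(X_i,X_j))$ for some first countable, hereditarily Lindel\"of,
hereditarily separable spaces $X_i$. Theorem~\ref{nonborel} gives a
counterexample in which the function is not even Borel. Non-Borel
separately continuous functions as such are known, see~\cite{MP};
the point here is the behaviour on the two squares.
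Everything is proved in ZFC.

We use the following two results, in addition to standard descriptive
set theory~\cite{Ke}.
\begin{itemize}
\item[(R)] If $Z$ is metrizable (Rudin~\cite{Ru}) or has a countable network
(Banakh~\cite{Ba}), then $\bc(Z,Y)=1$ for every $Y$. In the second case $Z$
is a paracompact $\sigma$-space, hence metrically quarter-stratifiable,
which is the hypothesis used in~\cite{Ba}.
\item[(L)] A real function on a separable metrizable space belongs to
$B_\xi$, $1\le\xi<\omega_1$, if and only if preimages of open sets are
$\Sig_{\xi+1}$ \cite[24.3 and 24.10]{Ke}.
\end{itemize}
By (R) and Theorem~\ref{positive}, no space in a counterexample has a
countable network, and the two spaces cannot both be $\sigma$-compact.

For finite $A\subseteq\omega_1$, we denote by $E_A$ the Euclidean subspace
of $E$ spanned by the unit vectors $e_\alpha$, $\alpha\in A$, and by
$\pi_A:E\to E_A$ the coordinate projection.

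\section{The finite-dimensional criterion in ZFC}

In~\cite{Os} the hypothesis $\mathfrak b>\omega_1$ serves to diagonalize
$\omega_1$ many convergent sequences at once. We replace this by a coding
in which each sequence is read at its own speed. Storing the information
about a finite set at its largest element is a classical device from the
theory of universal functions and abstract rectangles (Sierpi\'nski, Kunen,
Rao); see~\cite{LMSW}, which also records a related two-variable limit
representation noted by Todorcevic. The decoding is Gold's identification
by enumeration~\cite{Go}.

Fix distinct points $t_\alpha\in2^\omega$, $\alpha<\omega_1$.

\begin{lemma}\label{coding}
Let $Q$ be a countable set, and let $(q_{B,k})_{k\in\omega}$ be a sequence
in $Q$ for each nonempty finite $B\subseteq\omega_1$. There are finite sets
$W_n=2^n\times V_n$, maps $w_n:\omega_1\to W_n$ with first component
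$\alpha\mapsto t_\alpha|n$, and maps $\Phi_n:\mathcal P(W_n)\to Q$ with the
following property. For each $B$ there is a sequence $k_n\to\infty$ such
that $\Phi_n(w_n[B])=q_{B,k_n}$ for all large $n$.
\end{lemma}

\begin{proof}
Write $t_B|k=\{t_\alpha|k:\alpha\in B\}$. List the finite sets with maximum
$\beta$ as $B(\beta,l)$, $l\in\omega$, allowing repetitions, and put
\[
 \tau_\beta=\bigl\{(l,\,k,\,t_{B(\beta,l)}|k,\,q_{B(\beta,l),k}):l,k\in\omega\bigr\}.
\]
This is a subset of the countable set $\Omega$ of all quadruples
$(l,k,L,q)$ with $l,k\in\omega$, $L\subseteq2^k$ and $q\in Q$. Write
$\Omega$ as an increasing union of finite sets $\Omega_n$ whose members
satisfy $k\le n$. Let $V_n=\mathcal P(\Omega_n)$ and
$w_n(\beta)=(t_\beta|n,\tau_\beta\cap\Omega_n)$.

Let $W\subseteq W_n$, $w=(s,\tau)\in W$ and $l\in\omega$. Call $(w,l)$
\emph{consistent} if $\tau$ contains a quadruple beginning with $l$, and
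every such quadruple $(l,k,L,q)$ satisfies
$L=\{s'|k:(s',\tau')\in W\}$. Choose a consistent pair with the least $l$.
Among its quadruples choose one with the largest $k$, and let $\Phi_n(W)$
be its last entry. If no pair is consistent, $\Phi_n(W)$ is arbitrary.

Fix $B=B(\beta,l_0)$, take $W=w_n[B]$, and consider the finitely many
$(\gamma,l)$ with $\gamma\in B$ and $l\le l_0$. If $B(\gamma,l)=B$, then
$(w_n(\gamma),l)$ is consistent for all large $n$, and the largest $k$
among its quadruples tends to infinity. If $B(\gamma,l)\ne B$, then
$t_{B(\gamma,l)}|k\ne t_B|k$ for some $k$, so the pair is inconsistent for
all large $n$. Since $(\beta,l_0)$ is of the first kind, the chosen pair is
eventually of the first kind.
\end{proof}

The next statement is \cite[Theorem~3.1]{Os} without its hypothesis.
The decomposition~\eqref{mobius} comes from there.

\begin{theorem}\label{criterion}
A function $f:E\to\R$ belongs to $B_1(E)$ if and only if
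$f|_{E_A}\in B_1(E_A)$ for every finite $A\subseteq\omega_1$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. For nonempty finite $B$ and $a\in E_B$, let
$f_B(a)=\sum_{A\subseteq B}(-1)^{|B\setminus A|}f(\pi_Aa)$.
By M\"obius inversion,
\begin{equation}\label{mobius}
 f(a)=f(0)+\sum_{\varnothing\ne B\subseteq\supp a}f_B(\pi_Ba)\qquad(a\in E).
\end{equation}
Name the coordinates of $E_B$ as $z_1,\dots,z_{|B|}$, following the
lexicographic order of the $t_\alpha$, $\alpha\in B$. By the Weierstrass
theorem, $f|_{E_B}$ is a pointwise limit of polynomials with rational
coefficients. The alternating sum defining $f_B$, applied to a polynomial,
deletes the monomials that omit a variable. We thus get rational polynomials
$q_{B,k}\to f_B$ divisible by $z_1\cdots z_{|B|}$. Apply
Lemma~\ref{coding} with $Q=\mathbb Q[z_1,z_2,\dots]$.

Order $W_n$ linearly so that first components are lexicographically
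nondecreasing. For $w\in W_n$, the functional
$\ell_w(a)=\sum_{w_n(\alpha)=w}a_\alpha$ is continuous on $E$.
For a nonempty $W=\{w^1<\dots<w^d\}\subseteq W_n$, put
\[
 R_W(a)=\Phi_n(W)\bigl(\ell_{w^1}(a),\dots,\ell_{w^d}(a)\bigr)
\]
if $\Phi_n(W)$ is a polynomial in $z_1,\dots,z_d$ divisible by
$z_1\cdots z_d$, and $R_W=0$ otherwise. The finite sum
$g_n=f(0)+\sum_WR_W$ is continuous on $E$.

Fix $a\in E$ with support $A$. For large $n$ the sequences $t_\alpha|n$,
$\alpha\in A$, are distinct. Then $\ell_{w_n(\alpha)}(a)=a_\alpha$ for
$\alpha\in A$, and $\ell_w(a)=0$ for $w\notin w_n[A]$. Hence $R_W(a)=0$
unless $W=w_n[B]$ for some $B\subseteq A$. For such $B$ we eventually have
$R_W(a)=q_{B,k_n}(\pi_Ba)$, which tends to $f_B(\pi_Ba)$.
By~\eqref{mobius}, $g_n(a)\to f(a)$.
\end{proof}

\section{Separate continuity and a compact factor}

Given Theorem~\ref{criterion}, the next proof follows the scheme of~\cite{Os}.

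\begin{theorem}\label{cube}
We have $\bc(K,K)=\bc(E,E)=1$, while the separately continuous function
$h(x,a)=\sum_\alpha x_\alpha a_\alpha$ on $K\times E$ belongs to no Baire class.
\end{theorem}

\begin{proof}
A bijection $\omega_1\sqcup\omega_1\to\omega_1$ identifies $E^2$ with $E$
and the products $E_A\times E_B$ with the finite-dimensional coordinate
subspaces. So (R) and Theorem~\ref{criterion} give $\bc(E,E)=1$.

Let $G\in\SC(K^2)$. The compact set $Z=\{G(x,\cdot):x\in K\}\subseteq C_p(K)$
is metrizable, because $K$ is separable. Applying (R) to the evaluation
on $Z\times K$, we get $G\in B_1(K^2)$.

A Hamel basis of $\ell_\infty(\omega_1)$ embeds $E$ into a product of lines.
The image is dense, since finitely many linearly independent functionals
assume every tuple of values. A continuous real function on a dense
subspace of a product of second countable spaces depends on countably many
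coordinates~\cite[Chapter~0]{Ar}. Hence every Baire function on $K\times E$
depends on only countably many coordinates of $K$. The function $h$ does
not, as $h(x,e_\alpha)=x_\alpha$.
\end{proof}

One cannot prove this in ZFC with a larger cardinal $\kappa$ in place of
$\omega_1$. Indeed, if $\kappa>\cc$, then countably many functionals do not
separate the vectors $e_\alpha$, $\alpha<\kappa$. By the last paragraph of
the proof, the separately continuous form $\sum_\alpha a_\alpha b_\alpha$ on
the square is then not a Baire function. Under CH this applies to every
$\kappa>\omega_1$.

We next show that a counterexample cannot be too close to compact.
Recall that $\sigma$-compact spaces are Lindel\"of $\Sigma$-spaces.
We use Gul'ko's theorem \cite{Gu}, \cite[Chapter~IV]{Ar}: if $Y$ is a
Lindel\"of $\Sigma$-space, every compact subset of $C_p(Y)$ embeds into
the set of countably supported points of some $\R^\Gamma$.

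\begin{theorem}\label{positive}
If $X$ is $\sigma$-compact and $Y$ is a Lindel\"of $\Sigma$-space with
$\bc(Y,Y)=1$, then $\bc(X,Y)=1$.
\end{theorem}

\begin{proof}
It suffices to show that every compact $L\subseteq C_p(Y)$ is metrizable.
For then, given $G\in\SC(X\times Y)$, the set
$Z=\{G(x,\cdot):x\in X\}\subseteq C_p(Y)$ has a countable network, and (R)
applies to the evaluation on $Z\times Y$.

Suppose $L$ is not metrizable. Then its diagonal is not a $G_\delta$-set,
so $0$ is not a $G_\delta$-point of the compact set $L-L$. Embed $L-L$ into
$\R^\Gamma$ by Gul'ko's theorem, translating so that $0$ goes to $0$.
We can recursively choose nonzero $f_\alpha\in L-L$, $\alpha<\omega_1$,
whose images have pairwise disjoint supports. Every neighbourhood of $0$
contains all but finitely many $f_\alpha$.

Passing to an uncountable subfamily, fix $\varepsilon>0$ and $y_\alpha\in Y$
with $|f_\alpha(y_\alpha)|>\varepsilon$. Put
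$g_\alpha=\max(|f_\alpha|-\varepsilon,0)$. The open sets
$V_\alpha=\{g_\alpha>0\}$ form a point-finite family. By the free set
theorem for finite-valued set mappings on $\omega_1$, we may pass to a
further uncountable subfamily with $y_\alpha\notin V_\gamma$ for
$\gamma\ne\alpha$. The function
$\sum_\alpha g_\alpha(y)g_\alpha(y')$ is separately continuous on $Y^2$,
hence of the first class. Restricting it to the diagonal shows that
$\bigcup_\alpha V_\alpha$ is an $F_\sigma$-set, and therefore Lindel\"of.
But its cover by the $V_\alpha$ has no proper subcover.
\end{proof}

\section{Separate continuity and Bernstein sets}

Let $T=2^{<\omega}$ and $M=T\cup2^\omega$. For $s\in T$, let $[s]$ be the
set of $u\in M$ extending $s$. We give $M$ its usual compact metrizable
topology: the points of $T$, called \emph{nodes}, are isolated, and the
sets $[x|n]$ form a base at $x\in2^\omega$. Write $u\wedge v$ for the longest
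common initial segment of $u$ and $v$, and put
$\Delta=\{(x,x):x\in2^\omega\}$. The map $(u,v)\mapsto u\wedge v$ is locally
constant on $M^2\setminus\Delta$.

A \emph{tree space} is a set $X$ with $T\subseteq X\subseteq M$, topologized
as follows. Nodes are isolated. Each $x\in X\cap2^\omega$ is assigned a
clopen subset $U(x)$ of $M\setminus\{x\}$ that accumulates at $x$, and has
the base of neighbourhoods
\[
 U^X_n(x)=X\cap[x|n]\cap(U(x)\cup\{x\}),\qquad n\in\omega.
\]
These sets are clopen. Thus $X$ is a first countable zero-dimensional
Hausdorff space, its topology refines that of $M$, and $T$ is dense in it.
We call $x$ \emph{ordinary} if $U(x)=M\setminus\{x\}$, and write $O_X$ for
the set of ordinary points.

Keeping the usual neighbourhoods on a Bernstein set is Michael's
technique~\cite{Mi}. Lemma~\ref{blocks}, and the alternative between lines
and Cantor sets in the proof of Lemma~\ref{offdiag}, go back to
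Przymusi\'nski~\cite{Pr}; we include the arguments.
Call a Cantor set in $(2^\omega)^2\setminus\Delta$ \emph{transversal} if both
projections are injective on it.

\begin{lemma}\label{blocks}
There are pairwise disjoint sets $S_\nu\subseteq2^\omega$, $\nu<\cc$, such
that every product $S_\nu\times S_{\nu'}$, $\nu,\nu'<\cc$, meets every
transversal Cantor set.
\end{lemma}

\begin{proof}
List in type $\cc$ all triples $(\nu,\nu',P)$ with $P$ transversal. At each
step fewer than $\cc$ points have been used, so there is $(x,y)\in P$ with
both coordinates unused. Put $x$ into $S_\nu$ and $y$ into $S_{\nu'}$.
\end{proof}

Fix such sets and call them \emph{blocks}. Any Cantor set in $2^\omega$
contains two disjoint Cantor sets, and the graph of a homeomorphism between
them is transversal. So each block meets every Cantor set. Consequently,
blocks have cardinality $\cc$, and \emph{an analytic set missing a block is
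countable}.

\begin{lemma}\label{offdiag}
Let $X,Y$ be tree spaces such that each of $O_X,O_Y$ contains a block, and
let $G\in\SC(X\times Y)$. There are a Borel set $D\subseteq2^\omega$ disjoint
from $O_X\cap Y$ and continuous functions $G_n$ on $X\times Y$ that converge
to $G$ everywhere outside $\{(x,x):x\in D\}$. If $O_X\cap Y$ contains a
block, we may take $D=\varnothing$.
\end{lemma}

\begin{proof}
Below, $s,t$ range over $T$, and $s\to x$ refers to the topology of $M$.
Let $\varphi$ be continuous on $X$. The set of $x\in2^\omega$ for which
$\lim_{s\to x}\varphi(s)$ does not exist in $\R$ is Borel and misses $O_X$,
so it is countable. If the limit exists at $x\in X$, then it equals
$\varphi(x)$ and $\varphi$ is $M$-continuous at $x$, because $T$ is dense
in $X$. The same holds for $Y$.

Hence there is a countable $N_0\subseteq2^\omega$ such that
$G^*(s,y)=\lim_{t\to y}G(s,t)$ exists for all $s\in T$ and
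$y\in2^\omega\setminus N_0$. This limit is a Borel function of $y$, and it
equals $G(s,y)$ when $y\in Y$. By the Cauchy criterion, the set
\[
 R=\{(x,y)\in2^\omega\times(2^\omega\setminus N_0):
 \lim_{s\to x}G^*(s,y)\text{ does not exist in }\R\}
\]
is Borel. It misses $O_X\times Y$, so it contains no transversal Cantor set.

We claim that countably many horizontal and vertical lines cover
$R\setminus\Delta$. If this set is nonempty, write it as a continuous image
of $\omega^\omega$. Call a subset of $\omega^\omega$ small if countably many
lines cover its image. The union of all small open sets is small. Suppose
that its complement is nonempty. No nonempty relatively open subset of the
complement is small, so each contains two points whose images differ in
both coordinates. A Cantor scheme now produces a transversal Cantor set in
$R\setminus\Delta$, a contradiction.

Let $D=\{x:(x,x)\in R\}$; it is Borel and misses $O_X\cap Y$. Let $N_1$
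consist of $T$, $N_0$ and the ordinates of the horizontal lines. Let $N$
consist of the abscissas of the vertical lines and of all points at which
$G(\cdot,y)$ is $M$-discontinuous for some $y\in N_1\cap Y$. Then $N$ is
countable. If $O_X\cap Y$ contains a block, $D$ is countable too; in that
case we add it to $N$ and replace $D$ by $\varnothing$. In either case,
\begin{equation}\label{regular}
 G(\cdot,y)\text{ is $M$-continuous at }x\in X\setminus N
 \text{ for every }y\in Y,\text{ unless }x=y\in D.
\end{equation}

Enumerate $N\cap X\subseteq2^\omega$ without repetitions as $z_1,z_2,\dots$
(the list may be finite). Choose $r(n)\ge n$ so that the sequences
$z_l|r(n)$, $l\le n$, are distinct. Define $p_n:X\to X$ by $p_n(u)=z_l$ if
$u\in U^X_{r(n)}(z_l)$ and $l\le n$, and by $p_n(u)=u|n$ otherwise, where
$u|n=u$ if $|u|\le n$. The map $p_n$ is locally constant, so
$G_n(u,v)=G(p_n(u),v)$ is continuous. For $u\in T\cup(N\cap X)$ we eventually
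have $p_n(u)=u$. For all other $u$ we have $p_n(u)\to u$ in $M$, and
\eqref{regular} applies.
\end{proof}

\begin{corollary}\label{square}
If $X$ is a tree space and $O_X$ contains a block, then $X$ is Lindel\"of
and $\bc(X,X)=1$.
\end{corollary}

\begin{proof}
For the second assertion take $Y=X$ in Lemma~\ref{offdiag}. Given an open
cover of $X$, cover $O_X$ by countably many sets $[s]$ whose traces on $X$
lie in members of the cover. The remaining points of $2^\omega$ form a
closed set missing a block, so only countably many points of $X$ remain.
\end{proof}

\section{Functions on the diagonal}

For $x\in2^\omega$, the set $M\setminus\{x\}$ is partitioned into clopen
\emph{pieces}, two at each level $n$: the singleton $\{x|n\}$ and the cone
$[(x|n)^\frown(1-x(n))]$. Define $c_x$ to be $1-x(n)$ on the first piece and
$x(n)$ on the second. For $k\in\{0,1\}$, the set $U^k(x)=c_x^{-1}(k)$ contains
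exactly one piece of each level. Note that
\begin{equation}\label{sorgenfrey}
 U^0(x)\cap2^\omega=\{y:y>_{\rm lex}x\},\qquad
 U^1(x)\cap2^\omega=\{y:y<_{\rm lex}x\}.
\end{equation}
A point $x$ of a tree space has \emph{type} $k$ if $U(x)=U^k(x)$.

Throughout this section, $X$ and $Y$ are tree spaces and
$S=X\cap Y\cap2^\omega$, with the topology inherited from $2^\omega$.
We assume that there are $S^*\subseteq S$ and $m:S^*\to\{0,1\}$ such that:
\begin{itemize}
\item each $x\in S^*$ has type $m(x)$ in $X$ and type $1-m(x)$ in $Y$;
\item each $x\in S\setminus S^*$ is ordinary in both spaces.
\end{itemize}
For $g:X\times Y\to\R$, define $\hat g:S\to\R$ by $\hat g(x)=g(x,x)$.
Let $\theta_n$ be the indicator of $\{(u,v):|u\wedge v|\ge n\}$.
It is continuous on $M^2$ and equals $1$ on $\Delta$; at any other point,
$\theta_n=0$ for large $n$.

\begin{lemma}\label{witness}
Let $P\subseteq2^\omega$ be closed with $P\cap S\subseteq S^*$. There is
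$F\in\SC(X\times Y)$ such that $\hat F=m$ on $S\cap P$ and $\hat F=0$ on
$S\setminus P$.
\end{lemma}

\begin{proof}
For $(u,v)\in M^2\setminus\Delta$ and $n=|u\wedge v|$, put
\[
 H(u,v)=\begin{cases}
 0,&u=v,\\
 1-v(n),&u\subsetneq v,\\
 u(n),&v\subsetneq u,\\
 v(n),&u,v\text{ are incomparable}.
 \end{cases}
\]
Then $H$ is locally constant, and for $x\in2^\omega$ we have
$H(u,x)=c_x(u)$ and $H(x,v)=1-c_x(v)$. Off $\Delta$, let $F(u,v)=H(u,v)$ if
$[u\wedge v]$ meets $P$, and $F(u,v)=0$ otherwise. On $\Delta$, define $F$ as
in the statement. The function $F$ is continuous off $\Delta$, and vanishes
near $(x,x)$ if $x\in S\setminus P$. If $x\in S\cap P$, then
$F(\cdot,x)=m(x)$ on $U^X_0(x)$ and $F(x,\cdot)=m(x)$ on $U^Y_0(x)$.
\end{proof}

\begin{lemma}\label{trace}
Let $\eta<\omega_1$.
\begin{enumerate}[label=(\alph*)]
\item If $g\in B_\eta(X\times Y)$, then $\hat g\in B_{1+\eta}(S)$.
\item If $S^*=S$ and $\varphi\in B_{1+\eta}(2^\omega)$, then
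$\varphi|_S=\hat g$ for some $g\in B_\eta(X\times Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction it suffices to treat continuous $g$. We first check that
if $x\ne y$ in $2^\omega$ and $j=|x\wedge y|>n$, then
\begin{equation}\label{meet}
 T\cap[x|n]\cap U^k(x)\cap U^l(y)\ne\varnothing\qquad(k,l\in\{0,1\}).
\end{equation}
If $k=l$, the two sets share their piece of level $n$. If $k\ne l$ and
$x(j)=l$, both contain $x\wedge y$. If $k\ne l$ and $x(j)=k$, then $U^k(x)$
contains $[y|(j+1)]$, which contains nodes of $U^l(y)$.

For rational $\varepsilon>0$, let $A(\varepsilon,n)$ be the set of $x\in S$
such that $|g-\hat g(x)|\le\varepsilon$ on $U^X_n(x)\times U^Y_n(x)$.
For each $\varepsilon$, these sets cover $S$. Suppose that
$x\in A(\varepsilon,n)$, $y\in A(\varepsilon,n')$ and
$|x\wedge y|>\max(n,n')$. By~\eqref{meet}, the two rectangles intersect, so
$|\hat g(x)-\hat g(y)|\le2\varepsilon$. It follows that for each real $a$,
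\[
 \{\hat g>a\}=\bigcup_{\varepsilon,n}\operatorname{cl}_S
 \{x\in A(\varepsilon,n):\hat g(x)>a+2\varepsilon\}.
\]
The same applies to $-g$, and (L) gives $\hat g\in B_1(S)$.

(b) Let $\eta=0$. Write $\varphi=\lim\varphi_k$, where $\varphi_k$ depends on
the first $n_k$ coordinates and $n_k$ increases strictly. For
$n_k\le|s|<n_{k+1}$, let $\gamma(s)$ be the value of $\varphi_k$ on
$[s]\cap2^\omega$; put $\gamma=0$ on shorter nodes. Then
$\gamma(x|n)\to\varphi(x)$ for all $x$. Define $g(u,v)=\gamma(u\wedge v)$ off
$\Delta$ and $g(x,x)=\varphi(x)$. Continuity needs checking only at $(x,x)$.
Let $(u,v)\ne(x,x)$ belong to $U^X_n(x)\times U^Y_n(x)$. As the two types of
$x$ are opposite, $u$ and $v$ do not lie in the same piece. Hence
$u\wedge v=x|j$ for some $j\ge n$, and $g$ is continuous at $(x,x)$.

For $\eta\ge1$, write $\varphi=\lim\varphi_n$ with
$\varphi_n\in B_{1+\eta_n}(2^\omega)$ and $\eta_n<\eta$. By induction choose
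$g_n\in B_{\eta_n}(X\times Y)$ with $\hat g_n=\varphi_n|_S$, and take
$g=\lim\theta_ng_n$.
\end{proof}

\begin{lemma}\label{upper}
Suppose that each of $O_X,O_Y$ contains a block.
\begin{enumerate}[label=(\alph*)]
\item If $S^*=S$ and $m$ extends to a member of $B_{1+\xi}(2^\omega)$, where
$1\le\xi<\omega_1$, then $\bc(X,Y)\le\xi$.
\item If $m|_{D\cap S}$ extends to a Borel function $2^\omega\to\{0,1\}$
for every Borel set $D$ disjoint from $S\setminus S^*$, then
$\bc(X,Y)\le\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\in\SC(X\times Y)$, and take $D$ and $G_n$ from Lemma~\ref{offdiag}.
Define locally constant maps $p^k_n:M\to T$ by
\[
 p^k_n(u)=\begin{cases}
 (u|n)^\frown(1-k),&|u|>n\text{ and }u(n)=k,\\
 u|n,&\text{otherwise}.
 \end{cases}
\]
For $x\in2^\omega$ we have $p^k_n(x)\in[x|n]\cap U^k(x)$. So the continuous
functions $G^k_n(u,v)=G(p^k_n(u),v)$ satisfy $G^{m(x)}_n(x,x)\to G(x,x)$ for
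every $x\in S^*$. We shall choose $\chi_n$ and $\mu_n$ so that $G$ is the
pointwise limit of
\begin{equation}\label{glue}
 (1-\chi_n)G_n+\chi_n\bigl((1-\mu_n)G^0_n+\mu_nG^1_n\bigr).
\end{equation}

(a) By Lemma~\ref{trace}(b), there are functions $g_n$ on $X\times Y$ of
classes less than $\xi$ with $\hat g_n\to m$. Take a continuous
$\rho:\R\to\R$ equal to $0$ near $0$ and to $1$ near $1$. Put
$\mu_n=\rho\circ g_n$ and $\chi_n=\theta_n$. Then \eqref{glue} is of class
less than $\xi$. At a point off $\Delta$ it eventually equals $G_n$, and at
$(x,x)$ it eventually equals $G^{m(x)}_n$. Hence $G\in B_\xi(X\times Y)$.

(b) The set $D$ misses $O_X\cap Y=S\setminus S^*$. For all $n$, let $\chi_n$
be the indicator of $\{(x,x):x\in D\}$, and let $\mu_n$ be one and the same
Borel function on $M^2$ with $\mu_n(x,x)=m(x)$ for $x\in D\cap S$. Borel
functions on $M^2$ restrict to Baire functions on $X\times Y$. Thus
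\eqref{glue} is a sequence of Baire functions converging to $G$.
\end{proof}

\section{The counterexamples}

\begin{theorem}\label{main}
Let $|I|\le\cc$, and let $\lambda:I\times I\to[1,\omega_1]\cup\{\infty\}$ be
any symmetric function. There are zero-dimensional, first countable,
hereditarily Lindel\"of, hereditarily separable spaces $X_i$, $i\in I$,
such that
\[
 \bc(X_i,X_j)=\lambda(i,j)\qquad\text{for all }i,j\in I.
\]
In particular, for each $\xi\in[1,\omega_1]\cup\{\infty\}$ there are such
spaces $X,Y$ with $\bc(X,X)=\bc(Y,Y)=1$ and $\bc(X,Y)=\xi$.
\end{theorem}

\begin{proof}
Assume first that $\lambda(i,i)=1$ for all $i$. Order $I$ linearly, and
assign distinct blocks $S_e$ to the subsets $e\subseteq I$ with one or two
elements. Put
\[
 X_i=T\cup\bigcup_{j\in I}S_{\{i,j\}},
\]
and make the points of $S_{\{i\}}$ ordinary. For $i<j$, the set
$S=X_i\cap X_j\cap2^\omega$ equals $S_{\{i,j\}}$. We shall choose
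$S^*\subseteq S$ and $m:S^*\to\{0,1\}$. A point $x\in S^*$ then receives type
$m(x)$ in $X_i$ and type $1-m(x)$ in $X_j$, and the other points of $S$ are
ordinary in both. The choices for different pairs involve disjoint sets,
and the preceding section applies to every pair $X_i,X_j$ with $i<j$.

Whatever the choices, $\bc(X_i,X_i)=1$ by Corollary~\ref{square}. Moreover,
$X_i$ is the union of three subspaces: $T\cup O_{X_i}$, the points of type
$0$, and the points of type $1$. The first is second countable, and by
\eqref{sorgenfrey} the other two embed into the Sorgenfrey line. Hence
$X_i$ is hereditarily Lindel\"of and hereditarily separable.

Fix $i<j$. The lower bounds use the following observation. Let
$2\le\xi<\omega_1$, and let $A\subseteq2^\omega$ belong to
$\Pii_{1+\xi}\setminus\Sig_{1+\xi}$. Then
\begin{equation}\label{lower}
 \hat F=\mathbf1_A|_S\quad\Longrightarrow\quad
 F\notin B_\eta(X_i\times X_j)\ \text{ for all }\eta<\xi.
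\end{equation}
Indeed, otherwise Lemma~\ref{trace}(a) and (L) show that $A\cap S$ is
$\Sig_{1+\xi}$ in $S$. So $A$ differs from a $\Sig_{1+\xi}$ subset of
$2^\omega$ by a Borel set missing $S$, that is, by a countable set. Since
$1+\xi\ge3$, this gives $A\in\Sig_{1+\xi}$, a contradiction.

\emph{Case 1: $\lambda(i,j)=\xi<\omega_1$.}
Choose $A\in\Pii_{1+\xi}\setminus\Sig_{1+\xi}$, and put $S^*=S$ and
$m=\mathbf1_A|_S$. By (L), $\mathbf1_A\in B_{1+\xi}(2^\omega)$, so
Lemma~\ref{upper}(a) gives $\bc(X_i,X_j)\le\xi$. If $\xi\ge2$, the reverse
inequality follows from Lemma~\ref{witness} with $P=2^\omega$ and
\eqref{lower}.

\emph{Case 2: $\lambda(i,j)=\infty$.}
Put $S^*=S$. As $|S|=\cc$, we can choose $m$ that is not Borel on $S$.
Lemma~\ref{witness} gives a separately continuous $F$ with $\hat F=m$.
By Lemma~\ref{trace}(a), $F$ is not a Baire function.

\emph{Case 3: $\lambda(i,j)=\omega_1$.}
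Let $\WO\subseteq2^\omega$ be the coanalytic set of codes of well-orderings
of $\omega$. For $\omega\le\xi<\omega_1$, the codes of order type $\xi$ form
an uncountable Borel set. Choose a Cantor set $P_\xi$ inside it, and a set
$A_\xi\subseteq P_\xi$ in $\Pii_{1+\xi}\setminus\Sig_{1+\xi}$. Put
$S^*=S\cap\bigcup_\xi P_\xi$, and let $m$ be the indicator of
$\bigcup_\xi A_\xi$ on $S^*$. Lemma~\ref{witness} with $P=P_\xi$ and
\eqref{lower} give $\bc(X_i,X_j)\ge\xi$ for every such $\xi$.

Conversely, let $D$ be a Borel set missing $S\setminus S^*$. The analytic
set $D\setminus\WO$ misses $S$, so it is countable, and $D\cap\WO$ is Borel.
By the boundedness theorem~\cite[31.2]{Ke}, the order types coded in
$D\cap\WO$ are bounded below $\omega_1$. Thus $m$ agrees on $D\cap S$ with the
indicator of a union of countably many $A_\xi$.
Lemma~\ref{upper}(b) gives $\bc(X_i,X_j)\le\omega_1$.

Finally, let $\lambda$ be arbitrary. Apply what has been proved to the
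symmetric function $\lambda'$ on $(I\times\{0,1\})^2$ given by
\[
 \lambda'((i,0),(j,0))=\lambda(i,j)\quad(i\ne j),\qquad
 \lambda'((i,0),(i,1))=\lambda'((i,1),(i,0))=\lambda(i,i),
\]
with all other values equal to $1$. Put $X_i=X_{(i,0)}\sqcup X_{(i,1)}$.
A function on a finite topological sum is of class $\xi$ exactly when its
restrictions to the summands are (compare \cite[Proposition~1.1]{Os}).
Hence $\bc(X_i,X_j)=\max_{k,l}\lambda'((i,k),(j,l))=\lambda(i,j)$.
\end{proof}

\begin{theorem}\label{nonborel}
There are zero-dimensional, first countable, separable Lindel\"of spaces
$X,Y$ with $\bc(X,X)=\bc(Y,Y)=1$ and a separately continuous function
$F:X\times Y\to\{0,1\}$ that is not Borel measurable.
\end{theorem}

\begin{proof}
Take four distinct blocks $S_0,\dots,S_3$. Put $Z=S_0\cup S_1$,
$X=T\cup Z\cup S_2$ and $Y=T\cup Z\cup S_3$. The points of $S_2$ and $S_3$
are ordinary. For $x\in S_k$, $k\in\{0,1\}$, use in both spaces
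\[
 U(x)=\{u\in M\setminus\{x\}:|u\wedge x|\equiv k\pmod2\}.
\]
Corollary~\ref{square} applies to $X$ and to $Y$. Define
$F(u,v)=|u\wedge v|\bmod2$ off $\Delta$, and $F(x,x)=k$ for $x\in S_k$,
$k\in\{0,1\}$. Then $F$ is locally constant off $\Delta$, and both sections
through a point $(x,x)$ are constant near $x$. So $F$ is separately
continuous.

Give $Z$ the topology induced by $X$, which is also that induced by $Y$.
If $F$ were Borel, then $S_0$ would be Borel in $Z$. Let $V$ be open in $Z$,
and write $V=\bigcup_{x\in V}Z\cap U^X_{n(x)}(x)$. The set
\[
 W=\bigcup_{x\in V}2^\omega\cap[x|n(x)]\cap U(x)
\]
is open in $2^\omega$, and $W\cap Z\subseteq V\subseteq\overline W$, with the
closure taken in $2^\omega$. Hence $V$ is the trace on $Z$ of the set
$W\cup V$, which has the Baire property in $2^\omega$. The traces of such
sets form a $\sigma$-algebra, so $S_0=Z\cap B$ for some $B\subseteq2^\omega$
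with the Baire property. Either $B$ or its complement contains a Cantor
set. That Cantor set meets both $S_0$ and $S_1$, a contradiction.
\end{proof}

We have not decided whether the spaces in Theorem~\ref{nonborel} can be
hereditarily Lindel\"of, nor whether a counterexample can consist of a
compact space and a Lindel\"of space.

\section*{Use of AI}
\addcontentsline{toc}{section}{Use of AI}
The arguments and the text were produced by an AI model. They have not been
refereed or formally verified.

\end{document}
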